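\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Sharp Lipschitz constants for graphs through self-similar sets}
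\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C$ be a one-dimensional self-similar set in the plane that satisfies the open set condition. Davey, Ghinassi and Wilson showed that $C$ meets some Lipschitz graph in dimension at least $1-\eps$, with Lipschitz constant $\exp(O(\eps^{-1}\log\eps^{-1}))$. We lower this to $\exp(O(\eps^{-1}))$ under the same hypotheses. The new bound is optimal: a constant of size $\exp(c/\eps)$ is necessary whenever the defining maps share an irrational rotation. The main step is to show that typical projections of $C$ have multiplicity comparable to $\log(1/\de)$ at scale $\de$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A purely unrectifiable $1$-set meets every Lipschitz graph in a set of length zero, but the intersection can still have large dimension. Davey, Ghinassi and Wilson \cite{DGW} made this quantitative for self-similar sets. Let $C\subseteq\R^2$ be the attractor of an iterated function system (IFS)
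\[
f_j(x)=r_jg_jx+z_j,\qquad r_j\in(0,1),\quad g_j\in O(2),\quad 1\le j\le N,
\]
that satisfies the open set condition, and suppose that $\dim C=1$. Set
\[
L_C(\eps)=\inf\{\Lip(\Gamma):\ \Gamma\text{ is a Lipschitz graph and }\dim(C\cap\Gamma)\ge1-\eps\},
\]
where graphs may be taken over any line. The main result of that paper \cite[Theorem 2.10]{DGW} is
\begin{equation}\label{old}
L_C(\eps)\le b_1\exp\big(b_2\,\eps^{-1}\log\eps^{-1}\big),
\end{equation}
and its sharpness is left open there. This suggests two questions.

\begin{question}\label{Qfast}
How quickly can $L_C(\eps)$ grow as $\eps\to0$?
\end{question}

\begin{question}\label{Qslow}
If $C$ is not contained in a line, how slowly can $L_C(\eps)$ grow?
\end{question}

We answer both. First, the logarithm in \eqref{old} can always be removed.

\begin{theorem}[Lipschitz graph theorem]\label{main}
Let $C\subseteq\R^2$ be the one-dimensional attractor of an IFS that satisfies the open set condition. There is a constant $b$, depending only on the IFS, such that for every $\eps\in(0,1)$ some Lipschitz graph $\Gamma$ satisfies
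\[
\dim(C\cap\Gamma)\ge1-\eps\qquad\text{and}\qquad\Lip(\Gamma)\le\exp(b/\eps).
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $C$ be as in Theorem \ref{main}. There is $c>0$ such that the following hold for all small $\eps>0$.
\begin{enumerate}
\item[(a)] If all the $g_j$ equal one rotation by an irrational multiple of $\pi$, then $L_C(\eps)\ge\exp(c/\eps)$.
\item[(b)] If $C$ is not contained in a line, then $L_C(\eps)\ge c/\eps$.
\item[(c)] If $C$ is the $4$-corner Cantor set, then $L_C(\eps)\le1/(c\eps)$.
\end{enumerate}
\end{theorem}

Part (a) applies, for example, to the maps $z\mapsto\frac14e^{i}z+\frac34i^j$, $1\le j\le4$, of the complex plane. The table below compares these results with those of \cite{DGW}.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Set type & Bound in \cite{DGW} & This article\\ \hline
any IFS & $\log L_C\lesssim\eps^{-1}\log\eps^{-1}$ & $\log L_C\lesssim\eps^{-1}$\\
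common irrational rotation & $\log L_C\lesssim\eps^{-1}\log\eps^{-1}$ & $\log L_C\approx\eps^{-1}$\\
$4$-corner Cantor set & $L_C\lesssim\eps^{-2}$ & $L_C\approx\eps^{-1}$\\ \hline
\end{tabular}
\end{center}

The logarithm in \eqref{old} has a clear source. Let $\mu$ be normalized length on $C$, and let $P_\te$ be the projection onto the line of angle $\te$. The \textbf{multiplicity} of $P_\te$ at $x\in C$ and scale $\de$ is
\[
F_\de(x,\te)=\de^{-1}\mu\{y:|P_\te(x-y)|\le\de\}.
\]
Its average is at most a constant times $\log(1/\de)$; this is the estimate behind Mattila's lower bound on Favard length \cite{Mat}. If overlaps are removed separately in each block of $n$ scales, as in \cite{DGW}, then each block costs a factor of about $n$. Our construction looks one block ahead, and pays only the \emph{ratio} of the multiplicities at scales $\de^2$ and $\de$. To control that ratio we need a matching lower bound on $F_\de$. Let $G$ be the group generated by the $g_j$, and let $\T$ be the circle of directions.

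\begin{theorem}[Multiplicity theorem]\label{mult}
Let $C$ be as in Theorem \ref{main} and not contained in a line. There is a $G$-invariant Borel set $\Omega\subseteq\T$ of positive measure, with $\Omega=\T$ if $G$ is infinite, such that for all $K\ge2$ and $0<\de\le\frac12$,
\[
\int_\Omega\mu\big\{x:F_\de(x,\te)\le K^{-1}\log(1/\de)\big\}\,d\te\lesssim(\log K)^{-3}.
\]
\end{theorem}

Theorem \ref{mult} is related to the Favard length problem. There the sharp rate $1/\log(1/\de)$ is known for random sets \cite{PSo,CSS}. For deterministic self-similar sets the known rates are slower \cite{NPV,BoV}, although Jia, Mangiapanello, Marshall and Risner \cite{JMMR} recently built examples with rate $(\log(1/\de))^{-a}$ for any given $a<1$. Theorem \ref{mult} gives the sharp order, but only for typical points and directions. We do not claim any new bound on Favard length.

Several ideas in the proof come from earlier work. Using an ergodic theorem to handle rotations is taken from \cite{DGW}. Linearizing a smooth map on small cylinders, and then using Fourier decay outside a sparse set of frequencies, goes back to Kaufman \cite{Kau}; see also \cite{MS,BY}. Moments of the projection counting function appear in \cite{BaV}, and amplification over independent blocks of scales appears in \cite{PSo}. We use three substantial theorems as black boxes: Khalil's flattening theorem \cite{Kha}, the radial projection theorem of Orponen, Shmerkin and Wang \cite{OSW}, and Jones's traveling salesman theorem \cite{Jon}.

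We do not determine the order of $L_C$ for every individual set, and we do not compute $b$. Our lower bound on multiplicity is specific to the plane.

\subsection{Organization of the article}
Section \ref{S:prelim} collects facts about iterated function systems. Section \ref{S:graph} turns entropy bounds into Lipschitz graphs. Section \ref{S:poly} treats Question \ref{Qslow}.

The next two sections supply the moments needed for Theorem \ref{mult}. In Section \ref{S:triples} we bound from above the number of nearly collinear triples in most directions. In Section \ref{S:pairs} we bound from below the number of aligned pairs. Rotation angles that are very close to rationals need a separate argument there. Section \ref{S:final} combines these estimates and answers Question \ref{Qfast}.

\subsection{Notation}
We write $\T=\R/\pi\mathbb Z$, $e_\te=(\cos\te,\sin\te)$ and $P_\te x=x\cdot e_\te$ for $\te\in[0,\pi)$. The direction normal to $x-y$ is $\nn(x,y)\in\T$. We use $|E|$ for Lebesgue measure, $E(r)$ for the closed $r$-neighborhood of $E$, $\mu^k$ for product measures, and $\|\nu\|$ for total variation. For a measure or integrable function $\nu$ on $\T$, the maximal function $\cM\nu(\te)=\sup_{s>0}s^{-1}|\nu|(B(\te,s))$ satisfies $|\{\cM\nu>t\}|\lesssim\|\nu\|/t$.

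Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on the IFS, unless a subscript says otherwise. The same goes for a large constant $A$ and a small constant $c$, which may change between occurrences. Numbered constants such as $A_1$ are fixed.

\section{Preliminaries on Iterated Function Systems}\label{S:prelim}

Theorem \ref{main} is trivial if $C$ lies in a line, so from now on we assume that it does not. We normalize so that $\diam C=1$ and $0\in C$.

For a word $w=w_1\cdots w_n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $C_w=f_w(C)$. Let $r_w$ and $g_w$ be the ratio and orthogonal part of $f_w$, and let $\te_w=g_w^{-1}\te$. Then
\[
|P_\te(f_wx-f_wy)|=r_w|P_{\te_w}(x-y)|.
\]
For $0<\rho\le1$, let $\cW_\rho$ consist of the words with $r_w\le\rho$ that have no proper prefix with this property. For these words $r_w\approx\rho$ and $|w|\lesssim\log(2/\rho)$. The \textbf{weight} of a set of words is $\sum r_w$.

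We recall the standard consequences of the open set condition \cite{Hut}. We have $\sum_jr_j=1$, and $\mu|_{C_w}=r_w\,f_w\mu$. Almost every point has a unique coding, and its letters are independent with law $(r_j)$. Also $\mu(B(x,r))\approx r$ for $x\in C$ and $r\le1$, and a ball of radius $\rho$ meets $O(1)$ of the sets $C_w$ with $w\in\cW_\rho$.

Since $C$ contains three non-collinear points, there are $s_0$ and $c_0>0$ such that
\begin{equation}\label{nonflat}
\text{every line is at distance more than $c_0$ from some $C_v$ with $|v|=s_0$.}
\end{equation}

\begin{lemma}[Small boundaries]\label{bdry}
The open set $U$ in the open set condition can be chosen so that $\mu\{x:\dist(x,U^c)\le s\}\lesssim s^c$. Consequently:
\begin{enumerate}
\item[(a)] $|x-z|^{-1}$ is $\mu^2$-integrable over the pairs with different first letters;
\item[(b)] for $\la\le t\le1$, the pairs with $|x-z|\le2\la$ that do not lie in a common $C_u$, $u\in\cW_t$, have mass $O(\la(\la/t)^c)$.
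\end{enumerate}
\end{lemma}

\begin{proof}
By Schief's theorem \cite{Sch}, $U$ can be chosen to meet $C$. Then $C_v\subseteq U$ for some word $v$, and $\dist(C_{wv},U^c)\gtrsim r_w$ for every $w$. The probability that $v$ is not among the first $j$ blocks of length $|v|$ in the coding is $(1-r_v)^j$. This gives the first claim.

Since $C\subseteq\overline U$, the set $C_{u'}$ misses $f_u(U)$ whenever neither of $u,u'$ is a prefix of the other. Now (b) follows from $\mu(B(x,2\la))\lesssim\la$. Part (a) follows from $\int_{|x-z|\ge s}|x-z|^{-1}d\mu(z)\lesssim\log(2/s)$.
\end{proof}

Next we describe the group $G$. Let $|g|$ denote word length in the generators $g_j^{\pm1}$. Let $g_*$ be a reflection among the $g_j$, or the identity if there is none. Put $R_j=g_j$ if $g_j$ is a rotation, and $R_j=g_jg_*$ otherwise. Every $g\in G$ can be written as
\begin{equation}\label{normal}
g=R_1^{n_1}\cdots R_N^{n_N}g_*^i,\qquad|n_j|\le|g|,\quad i\in\{0,1\}.
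\end{equation}
In particular, $\#\{g:|g|\le\ell\}\lesssim\ell^N$ for $\ell\ge1$. Let $\Lambda_n$ be the measure on $G$ that places mass $r_w$ at $g_w$ for each word with $|w|<n$. For a function $\phi$ on $\T$, write $\Lambda_n\phi(\te)=\sum_{|w|<n}r_w\phi(\te_w)$.

\begin{lemma}[Almost invariance]\label{inv}
For $n\ge2$, translating $\Lambda_n$ by $g$ on the left or on the right changes it by $O(|g|\sqrt{n\log n})$ in total variation. If $G$ is infinite and $\phi$ is continuous, then $n^{-1}\Lambda_n\phi\to\fint\phi$ uniformly.
\end{lemma}

\begin{proof}
This is the entropy argument of \cite{KV}. Let $\pi_k$ be the law of $g_w$ for a random word of length $k$. Since $\pi_{k+1}=\sum_jr_j\,g_j\pi_k$, the entropy increment $H(\pi_{k+1})-H(\pi_k)$ equals the average relative entropy $\sum_jr_jD(g_j\pi_k\,\|\,\pi_{k+1})$. The increments with $k<n$ sum to $H(\pi_n)\lesssim\log n$. By the Pinsker and Cauchy--Schwarz inequalities,
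\[
\sum_{k<n}\|g_j\pi_k-\pi_{k+1}\|\lesssim\sqrt{n\log n}.
\]
This proves the claim for left translation by a generator. Right translation is symmetric, and the triangle inequality handles general $g$.

It follows that $\Lambda_n/n$ converges weakly to Haar measure on the closure of $G$. If $G$ is infinite, that closure contains all rotations. Uniformity follows from equicontinuity.
\end{proof}

We now turn to Fourier decay. We use the following theorem in the plane.

\begin{theorem}[{\cite[Corollary 1.8]{Kha}}]\label{khalil}
Let $\nu$ be a compactly supported probability measure on $\R^2$. Suppose that $\nu(\ell(tr)\cap B(x,r))\le\omega(t)\,\nu(B(x,r))$ for all lines $\ell$, all $x$ in the support and all $r\le1$, where $\omega(t)\to0$ as $t\to0$. Then for every $a>0$ there is $a'>0$ such that $|\{|\xi|\le T:|\hat\nu(\xi)|>T^{-a'}\}|\lesssim_{a,\nu}T^a$ for $T\ge1$.
\end{theorem}

\begin{lemma}[Fourier decay along most lines]\label{fourier}
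There is $\beta\in(0,\frac12)$ such that
\[
W(\te)=\int_\R(1+|s|)^\beta|\hat\mu(se_\te)|^3\,ds
\qquad\text{and}\qquad
W^*(\te)=\sum_{g\in G}\frac{W(g^{-1}\te)}{(1+|g|)^{N+2}}
\]
are integrable over $\T$.
\end{lemma}

\begin{proof}
Iterating \eqref{nonflat} gives $\mu(\ell(t))\lesssim t^c$ for every line $\ell$. A ball of radius $r$ meets $O(1)$ cylinders from $\cW_r$, so $\mu(\ell(tr)\cap B(x,r))\lesssim t^cr$. Thus Theorem \ref{khalil} applies, and we take $a=\frac12$. The bound $\mu(B(x,r))\lesssim r$ gives $\int_{|\xi|\le T}|\hat\mu|^2\lesssim T$. Hence
\[
\int_{|\xi|\le T}|\hat\mu|^3\lesssim T^{1-a'}+T^{1/2}.
\]
In polar coordinates this shows that $W\in L^1$ for $\beta<\min(a',\frac12)$. Polynomial growth of $G$ gives $W^*\in L^1$.
\end{proof}

We fix this $\beta$, put $\alpha=\beta/20$, and record that
\begin{equation}\label{Wstar}
W(\te_w)\le(1+|w|)^{N+2}\,W^*(\te).
\end{equation}

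Finally, let $H(\nu,\de)$ be the Shannon entropy of a measure on $\R$ with respect to the grid of intervals of length $\de$. Define the \textbf{entropy deficit} by
\[
h_\de(\te)=\log(1/\de)-H(P_\te\mu,\de).
\]
For a probability measure $\nu$, Jensen's inequality gives $\sum_I\nu(I)\log(\nu(3I)/\nu(I))\le\log3$, where $I$ runs over the grid. Therefore
\begin{equation}\label{hF}
h_\de(\te)=\int\log F_\de(x,\te)\,d\mu(x)+O(1).
\end{equation}
Clearly $F_\de\gtrsim1$. The directions with $|P_\te(x-y)|\le\de$ have measure $O(\min(1,\de/|x-y|))$, so for $R\ge2$,
\begin{equation}\label{upper}
\int_\T\de^{-1}\mu\{y\in B(x,R\de):|P_\te(x-y)|\le\de\}\,d\te\lesssim\log R.
\end{equation}
Taking $R=1/\de$ and using Jensen's inequality, we get
\begin{equation}\label{hupper}
\fint_\Omega h_\de\le\log\log(1/\de)+O_\Omega(1)\qquad\text{whenever }|\Omega|>0\text{ and }\de\le\tfrac12.
\end{equation}
The next lemma is a uniform version of a theorem of Hochman and Shmerkin \cite{HS}, proved by their method.

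\begin{lemma}[Uniform entropy]\label{unif}
If $G$ is infinite, then $\sup_\te h_\de(\te)=o(\log(1/\de))$ as $\de\to0$.
\end{lemma}

\begin{proof}
Write $h^j=h_{2^{-j}}$ and fix $m\ge2$. The function $h^m$ changes by $O(1)$ when $\te$ moves by $2^{-m}$. So by concavity of conditional entropy and \eqref{hupper}, there is a continuous $\phi\ge0$ of the form $h^m+O(1)$, with $\fint\phi\lesssim\log m$, such that
\[
h^{j+m}(\te)-h^j(\te)\le\sum_{w\in\cW_{2^{-j}}}r_w\phi(\te_w).
\]
Sum this over $j<n$. Each word occurs for $O(1)$ values of $j$, and $|h^{j+1}-h^j|\lesssim1$. We obtain $m\,h^n\lesssim m^2+\Lambda_{An}\phi$. Lemma \ref{inv} then gives $\limsup_n\sup_\te h^n(\te)/n\lesssim(\log m)/m$, and $m$ is arbitrary.
\end{proof}

\section{Graph Construction Algorithm}\label{S:graph}

In this section we build a graph by a random selection rule. Each cylinder divides its projection into short intervals and awards each interval to one of its children. The intervals are much shorter than the children, so only the overlaps that persist for a further block of scales cost anything.

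\begin{definition}[Graphical sets]
A set $E$ is \textbf{$L$-graphical over $\te$} if $|x-y|\le L|P_\te(x-y)|$ for all $x,y\in E$.
\end{definition}

Such a set lies in a graph with Lipschitz constant at most $L$. Conversely, a Lipschitz graph $\Gamma$ is $(1+\Lip(\Gamma))$-graphical. If $E$ is $L$-graphical over $\te$, then $f_w^{-1}(E)$ is $L$-graphical over $\te_w$.

\begin{proposition}[Graph construction]\label{graph}
Let $\Omega\subseteq\T$ be $G$-invariant with $|\Omega|>0$, and let $0<\rho\le\frac12$. Then $C$ has a $\rho^{-2}$-graphical subset $E$ with
\[
\dim E\ge1-\frac{\fint_\Omega(h_{\rho^2}-h_\rho)+A}{\log(1/\rho)}.
\]
\end{proposition}

\begin{proof}
We use $\cW_\rho$ as the alphabet. Sequences are written $\omega=v_1v_2\cdots$, their Bernoulli measure is $\mathbb P$, and $x(\omega)$ is the point with coding $\omega$. Let $I(\omega,\te)$ be the grid interval of length $\rho^2$ containing $P_\te x(\omega)$. Let $2p(\omega,\te)$ be the conditional probability of the first letter of $\omega$, given this interval. Then
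\[
\int\log\frac1{2p}\,d\mathbb P=H(v_1)+H(I\,|\,v_1)-H(I)
=h_{\rho^2}(\te)-\sum_{v\in\cW_\rho}r_vh_\rho(\te_v)+O(1).
\]
By invariance of $\Omega$, the mean of $\log(1/p)$ over $\omega$ and $\te\in\Omega$ is $a=\fint_\Omega(h_{\rho^2}-h_\rho)+O(1)$.

The map $(v_1v_2\cdots,\te)\mapsto(v_2v_3\cdots,\te_{v_1})$ preserves $\mathbb P\times d\te$. By Birkhoff's theorem there are $\te\in\Omega$, a set $Z$ with $\mathbb P(Z)>0$, and $c'>0$ such that
\[
p_j(\omega):=\prod_{i<j}p(v_{i+1}v_{i+2}\cdots,\te_{v_1\cdots v_i})\ge c'e^{-(a+1)j}\qquad\text{for all }\omega\in Z\text{ and all }j.
\]

For every finite word $u$, make the following independent random choices. Choose a parity uniformly. For each grid interval $I$ of positive mass, choose an \emph{owner} in $\cW_\rho$ according to the conditional law of $v_1$ given $I(\cdot,\te_u)=I$. Say that $u\omega$ \emph{passes at $u$} if $I(\omega,\te_u)$ has the chosen parity and its owner is the first letter of $\omega$. Let $\Sigma_j$ be the set of sequences that pass at all their prefixes of length less than $j$. A given $\omega$ lies in $\Sigma_j$ with probability $p_j(\omega)$.

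Suppose that $\omega,\omega'\in\Sigma_j$ have longest common prefix $u=\omega\wedge\omega'$, and $|u|<j$. Their intervals at $u$ have different owners, so they are distinct, and they have the same parity. Hence
\begin{equation}\label{sep}
|P_\te(x(\omega)-x(\omega'))|\ge\rho^2r_u\ge\rho^2|x(\omega)-x(\omega')|.
\end{equation}
These inequalities pass to closures. So $E=x\big(\bigcap_j\overline{\Sigma_j}\big)$ is $\rho^{-2}$-graphical for every outcome.

We estimate $\dim E$ by the second moment method for percolation on trees, as in \cite{Lyo}. Let $s=1-(a+2)/\log(1/\rho)$; we may assume that $s>0$. Put
\[
\nu_j=p_j^{-1}\one_{Z\cap\Sigma_j}\mathbb P,\qquad\mathcal E(\nu)=\iint r_{\omega\wedge\omega'}^{-s}\,d\nu\,d\nu.
\]
The expected mass of $\nu_j$ is $\mathbb P(Z)$. If $|\omega\wedge\omega'|=i$, then the tests at prefixes longer than $i$ are independent. Both sequences therefore lie in $\Sigma_j$ with probability at most $p_j(\omega)p_j(\omega')/p_{i+1}(\omega')$. So the expectation of $\mathcal E(\nu_j)$ is at most
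\[
\frac1{c'}\sum_ie^{(a+1)(i+1)}\sum_{|u|=i}r_u^{2-s}\le\frac1{c'}\sum_ie^{(a+1)(i+1)}\rho^{(1-s)i}<\infty.
\]
Also $\|\nu_j\|^2\le\mathcal E(\nu_j)$. By the Paley--Zygmund and Markov inequalities there is $c''>0$ such that, for each $j$, we have $\|\nu_j\|\ge c''$ and $\mathcal E(\nu_j)\le1/c''$ with probability at least $c''$. For some outcome this happens for infinitely many $j$. A weak limit along these $j$ is a nonzero measure on $\bigcap_j\overline{\Sigma_j}$ with $\mathcal E<\infty$. By \eqref{sep} its image has finite $s$-energy, so $\dim E\ge s$.
\end{proof}

\section{Polynomial Bounds and the 4-corner Cantor Set}\label{S:poly}

Here we prove parts (b) and (c) of Theorem \ref{sharp}. Along the way we show that nearly aligned pairs occur in every direction, which is needed in Section \ref{S:pairs}. The tool is Jones's theorem \cite{Jon}: if $E$ lies on a curve of length $\ell$, then $\sum_Q\beta_E(3Q)^2\diam Q\lesssim\ell$. Here $Q$ runs over the dyadic squares, and $\beta_E(3Q)\diam Q$ is the width of the narrowest strip containing $E\cap3Q$.

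\begin{lemma}[Graphs miss many cylinders]\label{miss}
There are $A_0$ and $\eta_0>0$ with the following property. If $E$ is $L$-graphical, $L\ge1$ and $m=\lceil A_0L\rceil$, then the words $v$ of length $m$ with $C_v\cap E\ne\varnothing$ have weight at most $1-\eta_0$.
\end{lemma}

\begin{proof}
Let $\eta_0=\frac12(\min r_j)^{s_0}$, and suppose that the conclusion fails. Call $u$ \emph{full} if $E$ meets $C_{uv}$ for every $v$ of length $s_0$. For each $k\le m-s_0$, the full words of length $k$ have weight at least $\frac12$. By \eqref{nonflat}, each full $u$ gives a dyadic square $Q$ near $C_u$ with $\diam Q\approx r_u$ and $\beta_{E\cap C}(3Q)\gtrsim1$. Each square arises from $O(1)$ words. Since $E\cap C$ lies on a curve of length $O(L)$, Jones's theorem gives $m-s_0\lesssim L$. This is false for large $A_0$.
\end{proof}

\begin{corollary}[Aligned pairs]\label{aligned}
For all $L\ge2$ and $\te\in\T$ there are a word $w$ with $|w|\lesssim L$ and points $x,y\in C$ such that $|x-y|\ge L^{-A}$ and $\nn(x,y)$ is within $O(1/L)$ of $\te_w$.
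\end{corollary}

\begin{proof}
Let $m=\lceil A_0L\rceil$. Consider the sequences whose first $m$ shifts all code points at distance at least $L^{-A}$ from $U^c$. By Lemma \ref{bdry}, they have probability greater than $1-\eta_0$ if $A$ is large. Choose one such sequence for each prefix of length $m$ that occurs.

By Lemma \ref{miss}, the corresponding points are not $L$-graphical over $\te$. Write two points that violate the condition as $f_wx$ and $f_wy$, where $w$ is the longest common prefix of their sequences. Then $|w|<m$ and $|P_{\te_w}(x-y)|<|x-y|/L$. If $j$ is the first letter of $x$, then $y\notin f_j(U)$, so $|x-y|\ge r_jL^{-A}$.
\end{proof}

\begin{lemma}[Covering lemma]\label{cover}
Let $E\subseteq\R^2$, $\eta>0$ and $m\ge1$. Suppose that the following holds for all $i$ in a set of lower density at least $\frac12$: for each $w$ of length $im$, the words $v$ of length $m$ with $C_{wv}\cap E\ne\varnothing$ have weight at most $1-\eta$. Then $1-\dim(C\cap E)\gtrsim_\eta1/m$.
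\end{lemma}

\begin{proof}
For large $k$, the words of length $km$ whose cylinders meet $E$ have weight at most $(1-\eta)^{k/3}$. For these words, $\sum r_w^{1-t}\le(\min r_j)^{-tkm}(1-\eta)^{k/3}$. This tends to zero if $tm$ is small in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b) and (c)]
Apply Lemma \ref{miss} to the sets $f_w^{-1}(\Gamma)$, and then apply Lemma \ref{cover}. This gives $1-\dim(C\cap\Gamma)\gtrsim1/(1+\Lip(\Gamma))$, which proves (b).

The $4$-corner set is generated by the maps $x/4+z$ with $z\in\{0,\frac34\}^2$. The functional $\ell(x)=(2x_1+x_2)/3$ sends these translations to $0,\frac14,\frac24,\frac34$. Label the maps $0,1,2,3$ accordingly, so that the coding of $x$ is a base $4$ expansion of $\ell(x)$.

Let $E$ be the attractor of the words $0^jd$ with $0\le j<m$ and $d\in\{1,2,3\}$. Its codings never contain $m$ consecutive zeros. So if $x,y\in E$ share exactly $i$ digits, then $|\ell(x-y)|\ge4^{-i-1-m}$ and $|x-y|\lesssim4^{-i}$. Thus $E$ is $O(4^m)$-graphical. The chosen words satisfy the open set condition, so $s=\dim E$ obeys
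\[
1=\sum r_w^s\ge4^{1-s}\sum r_w=4^{1-s}(1-4^{-m}).
\]
Hence $1-s\lesssim4^{-m}$, and (c) follows.
\end{proof}

\section{Counting Collinear Triples}\label{S:triples}

In this section we prove the upper bound that controls the second moment of the multiplicity. For $K\ge2$, define
\[
T^K_\de(\te)=\de^{-2}\mu^3\big\{(x,y,z):|x-y|\ge1/K,\ |P_\te(x-y)|\le\de,\ |P_\te(x-z)|\le\de\big\}.
\]

\begin{proposition}[Triple count]\label{triple}
For all $K\ge2$ and $0<\de\le\frac12$,
\[
|\{\te:T^K_\de(\te)>K^A\log(1/\de)\}|\lesssim1/K.
\]
\end{proposition}

On a product of three small cylinders, the area of a triangle is close to a sum of three independent projections of $\mu$. When $W$ is finite, such a sum has a H\"older continuous density. Refining the resolution therefore changes the normalized count very little.

\subsection{Linearization}
Fix a smooth even function $\psi\ge0$ with integral one, supported in $[-2,2]$ and positive on $[-1,1]$. Put $\psi_t=t^{-1}\psi(\cdot/t)$. The \textbf{direction law} of a measure on $C\times C$ is its image under $\nn$.

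\begin{definition}[Separated pairs]
Let $0<\tau\le\frac1{100}$ and $0<d\le1$. A \textbf{$(\tau,d)$-pair} is a pair of words $u,v\in\cW_{\tau d}$ such that $d/2\le|x-y|\le2d$ on $C_u\times C_v$. We write $\sigma_{u,v}$ for the direction law of the normalized restriction of $\mu^2$ to $C_u\times C_v$. Its support has diameter at most $7\tau$.
\end{definition}

Let $(u,v)$ be a $(\tau,d)$-pair, and let $\te$ be within $O(\tau)$ of the support of $\sigma_{u,v}$. The gradient of the angle of a vector $z$ is normal to $z$ and has length $1/|z|$. So Taylor's theorem gives
\begin{equation}\label{lin}
\nn(f_ux,f_vy)=\text{const}+\tau\big(a_1P_{\te_u}x+a_2P_{\te_v}y\big)+O(\tau^2),\qquad|a_1|\approx|a_2|\approx1.
\end{equation}

\begin{lemma}[Changing the resolution]\label{res}
\leavevmode
\begin{enumerate}
\item[(a)] In the situation of \eqref{lin}, suppose that $W(\te_u),W(\te_v)\le M$. Then for $0<t'\le t\le\tau$,
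\[
\|(\psi_t-\psi_{t'})*\sigma_{u,v}\|_1\lesssim M^{1/2}(t/\tau)^{\beta/2}+\tau^2/t'.
\]
\item[(b)] Let $\Phi(x_1,x_2,x_3)=\mathrm{const}+\rho\sum_ia_iP_{\te_i}x_i+O(\rho^2)$ on $C^3$, where $1/K\lesssim|a_i|\lesssim1$ and $W(\te_i)\le M$. Then for $0<t\le\rho$,
\[
\Big|\int(\psi_{t/2}-\psi_t)(\Phi)\,d\mu^3\Big|\lesssim\rho^{-1}\big(K^2M(t/\rho)^\beta+\rho^3/t^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), dropping the error in \eqref{lin} costs $O(\tau^2/t')$. Let $q$ be the law of $a_1P_{\te_u}x+a_2P_{\te_v}y$. Since $|\hat q|\le1$, Cauchy--Schwarz gives
\[
\int(1+|s|)^\beta|\hat q|^2\le\int(1+|s|)^\beta|\hat q|^{3/2}\lesssim M.
\]
By Plancherel's theorem, $q$ has a density with $\|q-q(\cdot-h)\|_2\lesssim M^{1/2}|h|^{\beta/2}$. The support is bounded, so the same holds in $L^1$. Rescaling by $\tau$ proves (a).

For (b), dropping the error costs $O(\rho^2/t^2)$. Let $q$ be the law of $\sum_ia_iP_{\te_i}x_i$. H\"older's inequality gives $\int(1+|s|)^\beta|\hat q|\lesssim K^2M$. So $q$ has a $\beta$-H\"older density with constant $O(K^2M)$. The claim follows because $\psi_{t/2}-\psi_t$ has integral zero and is supported in $[-2t,2t]$.
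\end{proof}

\subsection{Proof of Proposition \ref{triple}}
We may assume that $\de=2^{-n}$. We need several direction laws:
\begin{itemize}
\item $\sigma$ is the direction law of $\mu^2$;
\item $\varrho_\ell$ is that of $|x-z|^{-1}d\mu^2$ restricted to $\ell/4\le|x-z|\le2\ell$;
\item $\varrho$ is that of $|x-z|^{-1}d\mu^2$ restricted to pairs with different first letters.
\end{itemize}
All have mass $O(1)$; for $\varrho$ this is Lemma \ref{bdry}(a). Put $\bar\varrho=\sum_{|w|<An}r_w\,g_w\varrho$, where $A$ is so large that $r_w<\de/4$ for $|w|\ge An$. Sorting pairs by their longest common prefix, and using Lemma \ref{inv}, we get
\begin{equation}\label{rhobar}
\sum_{j\ge0}\varrho_{2^j\ell}\le4\bar\varrho\ \ (\ell\ge\de),\qquad\|\bar\varrho\|\lesssim n,\qquad\|g\bar\varrho-\bar\varrho\|\lesssim|g|\sqrt{n\log(2n)}.
\end{equation}
Let $\Theta$ be the closed set of directions at which
\begin{equation}\label{Theta}
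W^*\le K,\qquad\cM\sigma\le K,\qquad\cM\Big(\sum_{|g|\le n}g\bar\varrho\Big)\le Kn^{N+1}.
\end{equation}
Then $|\T\setminus\Theta|\lesssim1/K$. By Markov's inequality it suffices to prove that $\int_\Theta T^K_\de\lesssim K^An$.

\smallskip
\emph{Step 1: Sorting by distance.}
Let $X$ be the set of triples with $|x-y|\ge1/K$ and $|x-z|\le|y-z|$ such that, for some $\te\in\Theta$, both $|P_\te(x-y)|$ and $|P_\te(x-z)|$ are at most $2\de$. A given triple is counted by a set of directions of measure $O(K\de)$. Exchanging $x$ and $y$ if necessary, we obtain
\[
\int_\Theta T^K_\de\lesssim K\mu^3(X)/\de.
\]
The triples with $|x-z|\le100K\de$ have mass $O(K\de)$. Every other triple of $X$ lies in one of the sets $X^\la=X\cap\{\la/2<|x-z|\le\la\}$, where $\la\in[100K\de,1]$ is dyadic. We must show that
\begin{equation}\label{goal}
\sum_\la\mu^3(X^\la)/\de\lesssim K^An.
\end{equation}

\smallskip
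\emph{Step 2: A recursion in the resolution.}
Fix $\la$. Put $\eta=\de/\la$ and $\Phi(x,y,z)=c\la^{-1}\det(y-x,z-x)$. A \emph{$\rho$-cell} is a product $C_{u_1}\times C_{u_2}\times C_{u_3}$ with $u_1,u_3\in\cW_{\la\rho}$ and $u_2\in\cW_\rho$. Let $X_\rho$ be the union of the $\rho$-cells that meet $X^\la$. These sets shrink as $\rho$ decreases, and $\mu^3(X_\rho)\lesssim\la$.

Let $\rho\in[\eta,1]$. Consider a $\rho$-cell containing $(x,y,z)\in X^\la$, and let $\te\in\Theta$ be the associated direction. Moving the three points by $\xi_1,\xi_2,\xi_3$ within the cell changes the determinant by
\[
\det(z-y,\xi_1)+\det(\xi_2,z-x)+\det(y-x,\xi_3)+O(\la\rho^2).
\]
The vectors $z-y$, $z-x$, $y-x$ have lengths at least $1/(2K)$, $\la/2$, $1/K$, respectively. Their components along $e_\te$ are at most $4\de$. Deleting those components costs $O(\de\rho)=O(\la\rho^2)$. So, in the coordinates given by the maps $f_{u_i}$, the function $\Phi$ has the form required in Lemma \ref{res}(b), with $\te_i=\te_{u_i}$. By \eqref{Wstar} we may take $M\approx K\log^{N+2}(2/(\la\rho))$. Also $|\Phi|\lesssim\eta$ on $X^\la$, so we may fix $c$ so that $|\Phi|\le\rho$ on $X_\rho$.

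For $t\in[\eta,1]$ define
\[
b_\la(t)=\la^{-1}\int_{X_{t^{1-\alpha}}}\psi_t(\Phi)\,d\mu^3.
\]
Then $b_\la(t)\lesssim1/t$ and $\mu^3(X_t)\lesssim\la t\,b_\la(t)$. In particular, $\mu^3(X^\la)/\de\lesssim b_\la(\eta)$. Summing Lemma \ref{res}(b) over the cells of $X_{t^{1-\alpha}}$ gives, for $2\eta\le t\le1$,
\begin{equation}\label{rec}
b_\la(t/2)\le b_\la(t)+E(t)\,b_\la(t^{1-\alpha}),\qquad E(t)=AK^3\log^{N+2}\Big(\frac2{\la t}\Big)\,t^{\alpha\beta}.
\end{equation}
Choose $t_1=(K\log(4/\la))^{-A}$ so that $\sum_{j\ge0}E(2^{-j}t)\le\frac12$ for $t\le2t_1$. Iterating \eqref{rec} gives $\sup b_\la\le O(1/t_1)+\frac12\sup b_\la$. Therefore
\begin{equation}\label{crude}
\sup b_\la\le(K\log(4/\la))^{A_1}.
\end{equation}
This proves \eqref{goal} if $n\le K$ or if $n$ is bounded. It also takes care of all $\la$ with $\log(4/\la)\le n^{1/(A_1+1)}$. From now on we assume that $n$ is large, that $K\le n$, and that $\la\le4\exp(-n^c)$.

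Let $t_0\approx n^{-A_2}$ be dyadic. If $A_2$ is large, then \eqref{rec} and \eqref{crude} give
\begin{equation}\label{fine}
b_\la(\eta)\le b_\la(t_0)+1\qquad\text{whenever }\eta\le t_0.
\end{equation}
Thus only resolutions that are polynomial in $n$ remain.

\smallskip
\emph{Step 3: Decoupling the two pairs.}
Let $\max(\eta,t_0)\le t\le\rho\le1/(100K)$. Put $s=A_3Kt$ and
\[
Z=\{(x,y):|x-y|\ge1/(4K),\ \nn(x,y)\in\Theta(A_3K\rho)\}.
\]
We claim that, if $A_3$ is large,
\begin{equation}\label{dec}
\frac{\mu^3(X_\rho\cap\{|\Phi|\le2t\})}{\la}\lesssim\Big(\frac\la t\Big)^c+\sum_{u\in\cW_t}\int_{Z\cap(C_u\times C)}(g_u\varrho_{\la/r_u})\big(B(\nn(x',y),s)\big)\,d\mu^2(x',y).
\end{equation}
By Lemma \ref{bdry}(b), it is enough to count the triples for which $x$ and $z$ lie in a common $C_u$ with $u\in\cW_t$. For these triples $\la/4\le|x-z|\le2\la$. Moreover, for \emph{every} $x'\in C_u$ we have $(x',y)\in Z$ and $\nn(x,z)\in B(\nn(x',y),s)$. For any arc $B$, the pairs $(x,z)\in C_u^2$ at this distance with $\nn(x,z)\in B$ have mass at most $2\la r_u\,(g_u\varrho_{\la/r_u})(B)$. Averaging over $x'\in C_u$ proves \eqref{dec}.

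Since $\la\le4\exp(-n^c)$, the terms $t^{-1}(\la/t)^c$ contribute $O(1)$ in total below. Note also that $|g_u|\le A\log n$ in \eqref{dec}.

\smallskip
\emph{Step 4: The values of $\la$ with $\eta>t_0$.}
There are $O(\log n)$ of these. Apply \eqref{dec} with $t=\rho=\eta$. The measures $\varrho_{\la/r_u}$ are all dominated by one measure $\varrho'$ of mass $O(1)$. By Fubini's theorem and the bound $\cM\sigma\le K$ on $\Theta$, the sum in \eqref{dec} is at most
\[
\sum_{|g|\le A\log n}\int\sigma\big(B(\te,s)\cap\Theta(s)\big)\,d(g\varrho')(\te)\lesssim K^2\eta\log^Nn.
\]
So these $\la$ contribute $O(K^2\log^{N+1}n)$ to \eqref{goal}.

\smallskip
\emph{Step 5: The values of $\la$ with $\eta\le t_0$.}
Take $t=t_0$ and $\rho=t^{1-\alpha}$, so that $s\le K\rho$. Define
\[
\phi(\te)=s^{-1}\max_{|g|\le A\log n}(g\bar\varrho)(B(\te,3s))\qquad\text{for }\te\in\Theta(A_3K\rho+2s),
\]
and put $\phi=0$ elsewhere. Summing \eqref{dec} over $\la$ and using \eqref{rhobar}, we find that
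\begin{equation}\label{sumb}
\sum_\la b_\la(t)\lesssim1+K\int_Z(\psi_s*\phi)(\nn(x,y))\,d\mu^2.
\end{equation}
The maximum in $\phi$ is at most the mass of $B(\te,3s)$ under $\bar\varrho+\sum_g|g\bar\varrho-\bar\varrho|$. Hence \eqref{rhobar} and \eqref{Theta} give
\[
\|\phi\|_1\lesssim n+\sqrt n\,\log^{N+2}n\lesssim n,\qquad\|\phi\|_\infty\lesssim Kn^{N+1}\rho/t\le n^{N+2}t^{-\alpha}.
\]

Let $\sigma'\le\sigma$ be the direction law of $\mu^2$ restricted to the products $C_u\times C_v$ that meet $Z$, where $u,v\in\cW_{t^{2/3}}$. Each of these is a $(\tau,d)$-pair with $t^{2/3}\le\tau\le4Kt^{2/3}$. Each has a direction $\te\in\Theta$ within $\tau$ of the support of $\sigma_{u,v}$. By \eqref{Wstar}, Lemma \ref{res}(a) applies with $M\approx n^2$ and yields
\[
\|(\psi_{K\rho}-\psi_s)*\sigma'\|_1\lesssim n(Kt^{1/3-\alpha})^{\beta/2}+Kt^{1/3}\lesssim n^2t^{\beta/8}.
\]
By \eqref{Theta}, $\psi_{K\rho}*\sigma'\lesssim K$ on the support of $\phi$. The integral in \eqref{sumb} is therefore at most
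\[
\int\phi\cdot(\psi_s*\sigma')\lesssim K\|\phi\|_1+n^2t^{\beta/8}\|\phi\|_\infty\lesssim Kn+n^{N+4}t^{\beta/8-\alpha}.
\]
This is $O(Kn)$ if $A_2$ is large. Together with \eqref{fine} and Step 4, it proves \eqref{goal}. \qed

\section{Directions with Many Pairs}\label{S:pairs}

In this section we prove the lower bound that controls the first moment. Define
\[
D^K_\de(\te)=\de^{-1}\mu^2\{(x,y):|x-y|\ge1/K,\ |P_\te(x-y)|\le\de\}.
\]
Let $\cR_K$ be the set of \textbf{rich directions}, those with $D^K_\de(\te)\ge1/K$ for all $\de\in(0,1]$. These sets increase with $K$.

\begin{proposition}[Most orbits contain a rich direction]\label{rich}
There is a $G$-invariant Borel set $\Omega\subseteq\T$ of positive measure, with $\Omega=\T$ if $G$ is infinite, such that for all $K\ge2$,
\[
\Big|\Omega\setminus\bigcup_{|g|\le K}g\cR_K\Big|\lesssim(\log K)^{-3}.
\]
\end{proposition}

\subsection{Rich directions from a single pair}
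An \textbf{envelope} of a $(\tau,d)$-pair is an arc of length $100\tau$ that contains the $10\tau$-neighborhood of the support of its direction law.

\begin{lemma}[Stability]\label{stab}
Let $(u,v)$ be a $(\tau,d)$-pair with envelope $I$, and put $\sigma=\sigma_{u,v}$. Suppose that
\[
K\ge\log\frac1{\tau d}\qquad\text{and}\qquad\int_IW^*\le K\tau.
\]
Let $m$ be an integer such that $\kappa=200/m$ lies in $[\tau^\alpha,1]$, and put $\zeta=K^{N+2}\kappa^{\beta/2}$.
\begin{enumerate}
\item[(a)] We have $\|\sigma-\psi_{\kappa\tau}*\sigma\|\lesssim\zeta$.
\item[(b)] Suppose that $G$ is infinite, and divide $I$ into $m$ equal arcs. Some union $Y$ of these arcs satisfies $|Y|\gtrsim_a\kappa^a\tau$ for every $a>0$, and $|Y\setminus\cR_{K'}|\lesssim\zeta\tau$, where $K'=A(\tau d)^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Theta=\{W^*\le K\kappa^{-2}\}$, so that $|I\setminus\Theta|\le\kappa^2\tau$. Put $\tau_i=\tau^{(5/4)^i}$ and $\sigma_0=\sigma$. Split $C_u\times C_v$ into $(\tau_i,d)$-pairs. Obtain $\sigma_i$ from $\sigma_{i-1}$ by removing the contribution of each such pair whose direction law is supported at distance more than $2\tau_i$ from $\Theta$.

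Let $t_1=\kappa\tau$, and let $t_i=\tau_i$ for $i\ge2$. The functions $\phi_i=\psi_{t_i}*\sigma_{i-1}$ satisfy
\[
\phi_{i+1}=\phi_i+\xi_i-\chi_i,\qquad\xi_i=(\psi_{t_{i+1}}-\psi_{t_i})*\sigma_{i-1},\qquad\chi_i=\psi_{t_{i+1}}*(\sigma_{i-1}-\sigma_i).
\]
We bound $\xi_i$ by Lemma \ref{res}(a) and \eqref{Wstar}. For $\xi_1$ we use the pair $(u,v)$ and a direction in $I$ with $W^*\le K$. For $\xi_{i+1}$ we use each surviving $(\tau_i,d)$-pair and a nearby direction in $\Theta$. This gives
\[
\|\xi_1\|_1\lesssim\zeta+\tau^{7/16},\qquad\|\xi_{i+1}\|_1\lesssim K^{N+2}(5/4)^{i(N+2)}\kappa^{-1}\tau_i^{\beta/8}+\tau_i^{7/16}.
\]
Since $\kappa^{-1}\tau^{\beta/8}\le\tau^\alpha\le\kappa$, we obtain $\sum_i\|\xi_i\|_1\lesssim\zeta$.

Each $\chi_i$ is nonnegative and vanishes outside $I\setminus\Theta$. Since every $\phi_i$ is nonnegative, $\sum_i\chi_i\le\phi_1+\sum_i|\xi_i|$. Also $\phi_1\lesssim1/(\kappa\tau)$. Integrating over $I\setminus\Theta$ gives $\sum_i\|\chi_i\|_1\lesssim\kappa+\zeta\lesssim\zeta$.

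Hence $\phi_i$ converges in $L^1$ to a function within $O(\zeta)$ of $\phi_1$. This function is the density of $\sigma_\infty=\lim\sigma_i$. Finally, $\|\sigma-\sigma_\infty\|=\sum_i\|\chi_i\|_1$, which proves (a).

(b) The arcs have length $\kappa\tau/2$. Let $Y$ be the union of those with $\sigma$-mass at least $1/(2m)$, so that $\sigma(Y)\ge\frac12$. Within distance $\kappa\tau/2$ of $Y$ we have $\psi_{\kappa\tau}*\sigma\gtrsim1/\tau$. Apply the maximal inequality to $\sigma-\psi_{\kappa\tau}*\sigma$. It shows that all $\te\in Y$, outside a set of measure $O(\zeta\tau)$, satisfy $\sigma(B(\te,s))\gtrsim s/\tau$ for $s\le\kappa\tau/2$. For these $\te$ and all $\de\le1$ we have $\sigma(B(\te,\de))\gtrsim\tau\de$. Thus $D^{K'}_\de(\te)\gtrsim r_ur_v\tau\gtrsim(\tau d)^3$, and $\te\in\cR_{K'}$.

It remains to bound $|Y|$ from below. Fix a suitable value of $y$ in \eqref{lin}, and note that $\tau^2\le\kappa\tau$. We see that some projection of $\mu$ gives mass at least $\frac12$ to a union of $n_0\lesssim|Y|/(\kappa\tau)$ grid intervals of length $\kappa$. Its entropy at scale $\kappa$ is then at most $\frac12\log n_0+\frac12\log(1/\kappa)+O(1)$. Lemma \ref{unif} forces $n_0\gtrsim_a\kappa^{a-1}$.
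\end{proof}

\subsection{Proof of Proposition \ref{rich}}
We use the following case of \cite[Theorem 1.1]{OSW}. If $X,Y\subseteq\R^2$ are disjoint Borel sets of dimension $1$, and $X$ is not contained in a line, then the directions of the vectors $y-x$, with $x\in X$ and $y\in Y$, form a set of Hausdorff dimension $1$.

\smallskip
\emph{Step 1: One good pair.}
Apply this to the cylinders of a fixed $(\frac1{100},d)$-pair. For each $a>0$ and all small $\tau$, we obtain at least $\tau^{a/2-1}$ different $(\tau,d)$-pairs with disjoint envelopes. One of these envelopes satisfies $\int_IW^*\le\tau^{1-a}$. Apply Lemma \ref{stab} to it, with $K=\tau^{-a}$ and $\kappa\approx\tau^\alpha$. If $a$ is fixed small enough, then $\zeta\le\tau^{\alpha\beta/3}$ for all small $\tau$.

Suppose that $G$ is finite. For small $\tau$, part (a) shows that the direction law of this pair is not singular. Every point at which it has positive derivative lies in some $\cR_K$. Hence $|\cR_{K_0}|>0$ for some $K_0$, and $\Omega=\bigcup_{g\in G}g\cR_{K_0}$ has the required properties.

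Suppose from now on that $G$ is infinite. By part (b), one arc $J$ of $Y$ satisfies $|J\setminus\cR_{K'}|\le\tau^{\alpha\beta/4}|J|$, where $|J|\ge\tau^2$ and $K'\lesssim\tau^{-3}$. Given a large integer $k$, take $\tau=k^{-12/(\alpha\beta)}$. We obtain an arc $J$ with
\begin{equation}\label{arc}
|J|\ge k^{-A_4}\qquad\text{and}\qquad|J\setminus\cR_{2^k}|\le k^{-3}|J|.
\end{equation}
It suffices to show that the sets $g\cR_{2^{Ak}}$ with $|g|\le2^{Ak}$ cover $\T$ up to measure $O(k^{-3})$.

\smallskip
\emph{Step 2: Rotations that spread quickly.}
Let $Q=\lceil k^{A_4+1}\rceil$. By Dirichlet's theorem there are integers $1\le q_j\le Q$ such that $R_j^{q_j}$ rotates by an angle $\omega_j$ with $|\omega_j|\le2\pi/Q$. Suppose that $|\omega_j|\ge2^{-3k}$ for some $j$. Among the first $2^{3k+3}$ powers of $R_j^{q_j}$ we can then choose $O(1/|J|)$ rotations whose images of $J$ cover $\T$. In this case \eqref{arc} finishes the proof.

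\smallskip
\emph{Step 3: Rotations that are almost periodic.}
Suppose instead that $|\omega_j|<2^{-3k}$ for all $j$. Let $G_0$ consist of the elements of the form \eqref{normal} with $0\le n_j<q_j$. It has $O(Q^N)$ elements, each of length $O(Q)$. Every $g$ with $|g|\lesssim2^k$ is within $O(2^{-2k})$ of $G_0$. By Corollary \ref{aligned} with $L=2^k$, for \emph{every} $\te$ there are $g\in G_0$ and $x,y\in C$ with
\begin{equation}\label{every}
|x-y|\ge2^{-Ak}\qquad\text{and}\qquad\dist(\nn(x,y),g^{-1}\te)\lesssim2^{-k}.
\end{equation}
Let $E$ be the set where $\cM\big(\sum_{g\in G_0}W^*\circ g^{-1}\big)>k^3Q^N$. Then $|E|\lesssim k^{-3}$. Put $K=100k^3Q^N$ and $m=k^{A_5}$. Here $A_5$ is an integer so large that $\zeta\le k^{-4}$ in Lemma \ref{stab}.

Divide $\T$ into $2^{\lceil k/4\rceil}$ equal arcs, and repeatedly divide each arc into $m$ equal children. We use the generations whose arcs have length at least $2^{-k/2}$. Their number is between $ck/\log k$ and $k$.

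Let $I$ be one of these arcs, and suppose that $I\not\subseteq E$. Apply \eqref{every} at its center, and put $\tau=|I|/100$ and $d=|x-y|$. Then $g^{-1}I$ is an envelope of a $(\tau,d)$-pair containing $(x,y)$, and $\int_{g^{-1}I}W^*\le K\tau$. For large $k$, all hypotheses of Lemma \ref{stab} hold. Part (b), with $a=1/(2A_5)$, gives a union $Y(I)$ of children of $I$ such that
\[
|Y(I)|\gtrsim k^{-1/2}|I|\qquad\text{and}\qquad|Y(I)\setminus g\cR_{2^{Ak}}|\lesssim k^{-4}|I|.
\]
Each $Y(I)$ is a union of arcs of the next generation. So the points outside $E$ that belong to no $Y(I)$ have measure at most
\[
\pi(1-ck^{-1/2})^{ck/\log k}\lesssim k^{-3}.
\]
The exceptional parts of the sets $Y(I)$ have total measure $O(k\cdot k^{-4})$. This completes the proof. \qed

\section{The Multiplicity Theorem and Its Consequences}\label{S:final}

We now combine the two counts. Throughout, $\Omega$ is the set from Proposition \ref{rich}. We first find large multiplicity on a small part of $C$, and then use independent blocks of scales to reach most of $C$.

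\subsection{The lower bound on multiplicity}

\begin{lemma}[One block of scales]\label{block}
There is $A_6$ such that the following holds for all large $K$ and all $\de=2^{-n}$ with $n\ge K^{A_6}$. For all $\te\in\Omega$ outside a set of measure $O((\log K)^{-3})$,
\[
\mu\{x:F_\de(x,\te)\ge K^{-A_6}n\}\ge K^{-A_6}.
\]
\end{lemma}

\begin{proof}
Let $n'=\lfloor cn\rfloor$, with $c\le1$ so small that $r_w\ge2\de$ for $|w|<n'$. By Proposition \ref{rich}, invariance of $\Omega$ and Markov's inequality,
\[
\sum_{|g|\le K}\Lambda_{n'}\one_{g\cR_K}\ge n'/2
\]
on $\Omega$, outside a set of measure $O((\log K)^{-3})$. By Lemma \ref{inv},
\[
\sum_{|g|\le K}\|\Lambda_{n'}\one_{g\cR_K}-\Lambda_{n'}\one_{\cR_K}\|_1\lesssim K^{N+1}\sqrt{n\log n}\le n/K.
\]
The sums have $O(K^N)$ terms. So after we discard a further set of measure $O(1/K)$, we have $\Lambda_{n'}\one_{\cR_K}\ge n'K^{-N-1}$.

The function $T^K_\de$ increases with $K$. Proposition \ref{triple}, applied with $K^{N+2}$ in place of $K$, shows that $\mathcal B_w=\{T^K_{\de/r_w}>K^An\}$ has measure $O(K^{-N-2})$. Call a word $w$ \emph{good} if $|w|<n'$ and $\te_w\in\cR_K\setminus\mathcal B_w$. By Markov's inequality, after we discard one more set of measure $O(1/K)$, the good words have weight between $\frac12n'K^{-N-1}$ and $n$.

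Fix one of the remaining directions $\te$. For $x\in C_w$, put
\[
S_w(x)=\de^{-1}\mu\{y\in C_w:|x-y|\ge r_w/K,\ |P_\te(x-y)|\le\de\}.
\]
Let $S(x)$ be the sum of $S_w(x)$ over the good prefixes $w$ of the coding of $x$. A point $y$ is counted by $S_w(x)$ only if $r_w/K\le|x-y|\le r_w$. This holds for $O(\log K)$ prefixes, so $S\lesssim F_\de\log K$. Rescaling by $f_w$ gives
\[
\int S\,d\mu=\sum_{w\text{ good}}r_wD^K_{\de/r_w}(\te_w)\gtrsim nK^{-N-2}.
\]
To bound $S^2$, let $w$ be the shorter of two prefixes. The points counted at $w$ or at longer prefixes lie in $C_w$, and each is counted $O(\log K)$ times. Therefore
\[
\int S^2\,d\mu\lesssim\log K\sum_{w\text{ good}}r_wT^K_{\de/r_w}(\te_w)\lesssim K^An^2.
\]
The Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
We may assume that $\de=2^{-n}$ and that $K$ is large. It is enough to prove the estimate with the threshold $K^{-A}n$, for some $A$. Put $J=\lceil K^{A_6+1}\rceil$, $n'=\lfloor n/(2J)\rfloor$ and $\de'=2^{-n'}$. If $n'<K^{A_6}$, then $n$ is at most a power of $K$, and the claim follows from $F_\de\gtrsim1$. So assume that $n'\ge K^{A_6}$, and put $M=K^{-A_6}n'$.

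Split the coding of $x$ into independent blocks $v_1,v_2,\ldots\in\cW_{\de'}$, and let $w_i=v_1\cdots v_{i-1}$. Call an index $i\le J$ \emph{favorable} if $\te_{w_i}$ avoids the exceptional set of Lemma \ref{block} at scale $\de'$. Call it \emph{successful} if $F_{\de'}(\cdot,\te_{w_i})\ge M$ somewhere on $C_{v_i}$.

Each $\te_{w_i}$ is uniformly distributed on $\Omega$ when $\te$ is. So at least half of the indices are favorable, except for a set of pairs $(x,\te)$ of measure $O((\log K)^{-3})$. Given $\te$ and the earlier blocks, a favorable index is successful with probability at least $K^{-A_6}$. Hence the pairs with no successful index have measure
\[
O\big((\log K)^{-3}+(1-K^{-A_6})^{J/2}\big)=O((\log K)^{-3}).
\]

Fix $\te$, and let $\nu=P_\te\mu$. If $i$ is successful for $x$, then rescaling by $f_{w_i}$ gives
\[
\nu(B(P_\te x,s))\ge Ms/2,\qquad\text{where }s=2\de'r_{w_i}\ge(\de')^{2J}\ge\de.
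\]
By the Vitali covering lemma, the projections of all such $x$ are covered by $O(1/(M\de))$ intervals of length $\de$. If one of these intervals contains the projection of a point with $F_\de\le M/K$, then its $\nu$-mass is at most $M\de/K$. So the points that have a successful index and satisfy $F_\de\le M/K$ have $\mu$-measure $O(1/K)$. Since $M/K\ge K^{-A}n$, the theorem follows.
\end{proof}

\subsection{The upper bound on the Lipschitz constant}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\int_1^\infty t^{-3}\,dt<\infty$, Theorem \ref{mult} shows that the positive part of $\log\big(\log(1/\de)/F_\de\big)$ has integral $O(1)$ over $C\times\Omega$. Combining this with \eqref{hF} and \eqref{hupper}, we obtain
\[
\fint_\Omega h_\de=\log\log(1/\de)+O(1)\qquad\text{for }0<\de\le\tfrac12.
\]
In particular, $\fint_\Omega(h_{\rho^2}-h_\rho)=O(1)$. Proposition \ref{graph} now gives a $\rho^{-2}$-graphical subset of $C$ with dimension at least $1-A/\log(1/\rho)$. Take $\rho=\exp(-A/\eps)$.
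\end{proof}

\subsection{The lower bound on the Lipschitz constant}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $g$ be the common rotation. The set $C$ is not contained in a line, and $G$ is infinite, so $\Omega=\T$. Given $L\ge2$, put $\de=L^{-A_7}$ and
\[
F^{\rm loc}(x,\te)=\de^{-1}\mu\{y\in B(x,8L\de):|P_\te(x-y)|\le\de\}.
\]
By \eqref{upper}, the integral of $F^{\rm loc}$ is $O(\log L)$, uniformly in $A_7$. On the other hand, $\log(1/\de)=A_7\log L$. By Theorem \ref{mult}, we can choose $A_7$ independently of $L$ so that $F_\de\ge4F^{\rm loc}$ outside a subset of $C\times\T$ of measure $\frac1{10}$. Let $\Theta_0$ be the set of directions for which this inequality fails on a set of $\mu$-measure at most $\frac1{10}$. Then $|\Theta_0|\ge\pi-1$.

Choose $m\approx\log L$ so that $r_v\le\de$ whenever $|v|=m$. Let $E$ be $2L$-graphical over some $\te\in\Theta_0$, and let $Z$ be the union of the cylinders $C_v$ with $|v|=m$ that meet $E$. If $x,y\in Z$ and $|P_\te(x-y)|\le\de$, then $|x-y|\le8L\de$. So for each $x\in Z$ with $F_\de\ge4F^{\rm loc}$, at least three quarters of the mass of the strip $\{y:|P_\te(x-y)|\le\de\}$ lies outside $Z$. These points $x$ are covered by a family of such strips with overlap at most two. Hence
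\[
\mu(Z)\le\tfrac1{10}+\tfrac83\big(1-\mu(Z)\big),\qquad\text{and so}\qquad\mu(Z)\le\tfrac45.
\]

Let $\Theta$ be the open $1/(2L)$-neighborhood of $\Theta_0$. A set that is $L$-graphical over a direction in $\Theta$ is $2L$-graphical over a direction in $\Theta_0$. Now let $\Gamma$ be $L$-graphical over an arbitrary direction $\te$. For every word $w$ of length $im$, the set $f_w^{-1}(\Gamma)$ is $L$-graphical over $g^{-im}\te$. These directions are equidistributed, so they lie in the open set $\Theta$ for a set of $i$ of lower density at least $\frac12$. Lemma \ref{cover}, with $\eta=\frac15$, gives
\[
1-\dim(C\cap\Gamma)\gtrsim1/\log L.
\]
Taking $L=2+\Lip(\Gamma)$ completes the proof.
\end{proof}

\end{document}
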